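# Ground states and devil's staircase of a lattice model for type II incommensurate crystals

Claude

*Autonomous unpublished manuscript*

## Abstract

The modulated ground states of the extended DIFFOUR (discrete frustrated $\phi^4$) chain are determined rigorously in a region below the paraelectric phase boundary. Earlier exact results stop at this boundary. We prove that all ground states have the same wave vector, that it varies continuously with the parameters, and that no ground state is chaotic. For a fraction of the parameters that tends to one at the boundary, the ground state is truly incommensurate, has a smooth modulation function, and is unique up to its phase. In between, every rational wave vector other than $0,\pi/2,\pi$ is shown to lock in on an open set. The model therefore has an incomplete devil's staircase. The leading shift of the wave vector caused by the dispersive fourth-order term is obtained exactly. The results cover all stable values of that term, and the region extends up to both Lifshitz points. They follow from an exact reduction of the frustrated chain to an unfrustrated chain for the phase of the modulation.

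## I. INTRODUCTION

Competition between nearest- and next-nearest-neighbor interactions is a standard explanation of modulated crystal phases (see Bak [1] for a review). A simple displacive model of this kind is the DIFFOUR chain of Janssen and Tjon [2]. Van Raaij, van Bemmel and Janssen [3] added a dispersive fourth-order term, with coefficient $E$, so that the continuum limit is the Landau theory of type II crystals. They determined the paraelectric region, and part of the ferroelectric region, rigorously. The modulated region was mapped by computing periodic configurations, and these computations indicated that a positive $E$ lengthens the period.

Periodic approximants cannot decide whether an incommensurate ground state exists. The accepted picture is that near the paraelectric boundary smooth incommensurate states prevail, interrupted by a narrow phase for each rational wave vector. It rests on numerical, mean-field and renormalization-group studies of this and related models [2,4–6].

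For Frenkel-Kontorova chains the corresponding statements are theorems. Aubry and Mather [7,8] showed that ground states are ordered like orbits of a circle map. Mather and Bangert [9] characterized the rational values that lock in. Shi and Xue [10] recently proved that a positive measure of Kolmogorov-Arnold-Moser (KAM) circles makes the staircase incomplete. All these results need unfrustrated interactions. KAM theory gives quasiperiodic *equilibria* for more general chains [11], but the theorem of Su and de la Llave [12] that these are ground states again assumes ferromagnetic coupling. In dynamical terms the paraelectric boundary is a Hamiltonian-Hopf bifurcation of a four-dimensional map, and invariant curves near such bifurcations are well studied [13]. That work does not say which orbit has the lowest energy. To our knowledge the accepted picture has not been proved for the DIFFOUR model, even at $E=0$.

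Here we give such a proof near the boundary. An energy estimate confines all ground states to a two-dimensional invariant annulus, on which the frustration disappears. Locating minimizing orbits on a normally hyperbolic annulus is an idea from the study of Arnold diffusion [14].

Section II introduces the model and Section III states the results. Section IV derives the effective chain for the phase. Section V treats the incommensurate and commensurate phases, and Section VI the shift of the wave vector. Section VII makes the comparison with Landau theory and Section VIII concludes. The energy estimate is proved in Appendix A. Appendix B shows that periodic equilibria are isolated.

## II. THE EXTENDED DIFFOUR MODEL

The potential energy is

$$
V=\sum_n\Big\{\frac A2x_n^2+\frac B4x_n^4+\frac C2(x_n-x_{n-1})^2+\frac D2(x_n-x_{n-2})^2+\frac E2(x_n^2+x_{n+1}^2)(x_n-x_{n+1})^2\Big\}. \tag{2.1}
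$$

We take the frustrated sign $D<0$ and scale to $B=1$, $D=-1$. Throughout we assume the stability condition $E>-1/16$.

For $|C|<4$ the paraelectric boundary is the parabola $A_c=(C-4)^2/4$, which ends in the Lifshitz points $C=\pm4$ [3]. Below it we write

$$
C=4\cos k,\qquad A=A_c-\varepsilon^2,\qquad c=\cos k,\qquad s=\sin k,
$$

with $0<k<\pi$ and $\varepsilon>0$. Thus $k$ is the wave vector of the soft mode. With $(Lx)_n=x_{n+1}-2cx_n+x_{n-1}$, the equilibrium equations are

$$
(L^2x)_n-\varepsilon^2x_n+x_n^3+E\big[4x_n^3-3x_n^2(x_{n-1}+x_{n+1})+2x_n(x_{n-1}^2+x_{n+1}^2)-x_{n-1}^3-x_{n+1}^3\big]=0. \tag{2.2}
$$

We need an inverse correlation length $\delta$ and a small parameter $\eta$:

$$
\delta=\frac{\varepsilon}{s},\qquad \eta=\frac{\delta}{|\sin 2k|}=\frac{32\sqrt{A_c-A}}{|C|(16-C^2)}. \tag{2.3}
$$

Note that $\varepsilon\le\delta\le\eta$ and $\delta/s\le2\eta$. We also put

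$$
\beta(t)=3+8E(1-t)(2-t),\qquad \rho^2=4/\beta(c).
$$

For $|t|\le1$ one has $\beta(t)\ge3\min(1,1+16E)>0$.

Substitute $x_n=\varepsilon\rho y_n$ and $p_n=(Ly)_n/\varepsilon$. Up to telescoping terms, $V=\varepsilon^4\rho^2\sum_n\ell_n$ with

$$
\ell_n=\tfrac12p_{n+1}^2+U(y_n,y_{n+1}),\qquad U(a,b)=-\tfrac14(a^2+b^2)+\rho^2W(a,b), \tag{2.4}
$$

$$
W(a,b)=\tfrac18(a^4+b^4)+\tfrac E2(a^2+b^2)(a-b)^2\ \ge\ \tfrac18\min(1,1+16E)(a^4+b^4).
$$

For $y_n=r\cos(\varphi+nq)$ the average of $W$ over $\varphi$ is $\beta(\cos q)r^4/32$. For $q=k$ the average of $U$ is therefore

$$
\bar U(r)=\tfrac18(r^2-1)^2-\tfrac18. \tag{2.5}
$$

We must define ground states without assuming periodicity. A *ground-state measure* is a translation-invariant probability measure on configurations, with finite fourth moments, that minimizes the mean energy per particle $\langle\ell_0\rangle$. We call the minimum $e$. It is attained, because the lower bound on $W$ gives tightness and the mean energy is lower semicontinuous. A *ground state* is a configuration in the support of such a measure. In particular, a periodic configuration of least energy per particle is a ground state.

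Unless stated otherwise, $K$ and the constants in $O(\cdot)$ are independent of $k$ and $\varepsilon$, and $o(1)$ denotes a quantity that tends to zero with $\eta$, uniformly in $k$. They may depend on $E$ and on the number of derivatives involved.

## III. GROUND STATE PROPERTIES

**Theorem.** For every $E>-1/16$ there is an $\eta_*>0$ such that the following holds in the region $\mathcal R=\{0<|C|<4,\ 0<\eta<\eta_*\}$.

**(a) Order.** At each point of $\mathcal R$ there are a number $q$, an increasing homeomorphism $f$ of the real line with $f(\theta+2\pi)=f(\theta)+2\pi$, and a $2\pi$-periodic function $r=1+O(\eta^{1/2})$, such that every ground state has the form

$$
x_n=\varepsilon\rho\,r(\theta_n)\cos\theta_n,\qquad\theta_{n+1}=f(\theta_n),\qquad|\theta_n-\theta_0-nq|<2\pi. \tag{3.1}
$$

The wave vector $q$ is continuous on $\mathcal R$, and $q=k+O(\delta\eta)$. If $q/2\pi=m/N$ in lowest terms, all ground states have period $N$. If $q/2\pi$ is irrational, the ground-state measure is unique and no ground state is periodic.

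**(b) Incommensurate phases.** Fix an integer $j\ge1$ and $0<\gamma<1$. Suppose that $\eta$ at $(k_0,\varepsilon)$ is below a threshold depending only on $E,j,\gamma$. Then for all $k$ in a closed subset of $[k_0,k_0+2\pi\varepsilon/\sin k_0]$ of relative measure at least $1-\gamma$, the number $q/2\pi$ is irrational and the ground states are exactly

$$
x_n=\varepsilon\rho\,X(\varphi+nq),\qquad\varphi\in\mathbb R. \tag{3.2}
$$

Here $X$ is $2\pi$-periodic and $\|X-\cos\|_{C^j}\le\gamma$.

**(c) Commensurate phases.** Let $Q=2\pi m/N\in(0,\pi)$ with $Q\ne\pi/2$. The set $\{q=Q\}$ has interior points arbitrarily close to the boundary point $k=Q$, $\varepsilon=0$. Suppose in addition that $E<1/8$, or that $1/E$ is not an algebraic integer. Then every continuous path in $\mathcal R$ along which $q$ goes from below $Q$ to above $Q$ passes through the interior of this set.

**(d) Wave vector.** For fixed $C\ne0,\pm2$ and $A\uparrow A_c$,

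$$
q=k-\frac{E\,(3-2\cos k)}{2\sin k\;\beta(\cos k)}\,(A_c-A)+O\big((A_c-A)^{5/4}\big), \tag{3.3}
$$

where the constant may depend on $C$.

By (b), the set of $C\in(-4,4)$ with a ground state of the form (3.2) tends to full measure as $\varepsilon\to0$. By (c), infinitely many commensurate phases lie in between. This is the sense in which the staircase is incomplete. Differentiating (2.2) with respect to $\varphi$ shows that $X'(\varphi+nq)$ is a bounded zero mode, so the states (3.2) have a gapless phason.

The theorem also applies to a cubic array of chains with positive harmonic coupling between neighboring chains. That coupling is nonnegative and vanishes exactly when all chains are identical.

## IV. AN EFFECTIVE CHAIN FOR THE PHASE

### A. Equilibria as orbits

Define complex amplitudes $z_n=r_ne^{i\theta_n}$ and $w_n$ by

$$
y_n=\mathrm{Re}\,z_n,\quad y_{n+1}=\mathrm{Re}(e^{ik}z_n),\quad p_n=\mathrm{Re}\,w_n,\quad p_{n+1}=\mathrm{Re}(e^{ik}w_n).
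$$

Every configuration satisfies

$$
z_{n+1}=e^{ik}z_n-i\delta p_{n+1}. \tag{4.1}
$$

Let $G_n=\partial_1U(y_n,y_{n+1})+\partial_2U(y_{n-1},y_n)$. The equilibrium equation $Lp=-\varepsilon G$ becomes

$$
w_{n+1}=e^{ik}w_n+i\delta G_{n+1}. \tag{4.2}
$$

Since $y_{n+2}=\mathrm{Re}(e^{2ik}z_n)+\varepsilon p_{n+1}$, these equations define an invertible polynomial map $F$ of $\mathbb R^4=\mathbb C^2$. Equilibria are its orbits.

Consider the one-form

$$
\lambda=\frac{p_0\,dy_1-p_1\,dy_0}{s}-\delta\,\partial_1U(y_0,y_1)\,dy_0=-\mathrm{Im}(\bar w\,dz)+O(\delta).
$$

Inserting $p_0+p_2=2cp_1-\varepsilon G_1$ gives

$$
F^*\lambda-\lambda=\delta\,d\ell_0. \tag{4.3}
$$

Put $g_n=p_{n+1}^2+(r_n-1)^2$. In Appendix A we prove that, for small $\eta$, every ground state is an equilibrium and

$$
\langle g_0\rangle\le K\eta^2,\qquad|r_n-1|\le K\eta^{1/2},\qquad|w_n|\le K\eta^{1/3}. \tag{4.4}
$$

The first bound holds for every ground-state measure, and the other two hold at every site of every ground state. It is therefore enough to study $F$ near the circle $\mathcal S=\{|z|=1,\ w=0\}$.

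### B. Averaging

Fix a base point $(k_0,\varepsilon_0)$ and let $M=\lceil1/\delta\rceil$ at that point. We describe nearby parameters by

$$
k=k_0+\sigma_1/M,\qquad\varepsilon=\varepsilon_0(1+\sigma_2/M),\qquad|\sigma_1|,|\sigma_2|\le10.
$$

In this window $M\delta=1+O(\eta)$, and $\eta$ changes only by a factor $1+O(\eta)$.

For a wave $y_n=r\cos(\varphi+nk)$, differentiating (2.5) with respect to $r$ and $\varphi$ shows that the first harmonic of $G_n$ is $(r^2-1)y_n$. The variables $\xi_n=e^{-ikn}(z_n,w_n)$ therefore obey, on bounded sets,

$$
\xi_{n+1}=\xi_n+\delta\sum_{l=0,\pm2,\pm4}e^{ilkn}\,\Xi_l(\xi_n)+O(\delta\varepsilon).
$$

The $\Xi_l$ are polynomials in $\xi,\bar\xi$ with bounded coefficients, and $\Xi_0$ is the vector field

$$
\dot z=-\tfrac i2w,\qquad\dot w=\tfrac i2(|z|^2-1)z. \tag{4.5}
$$

Put

$$
\tilde\xi_n=\xi_n-\delta\sum_{l\ne0}\frac{e^{ilkn}}{e^{ilk}-1}\,\Xi_l(\xi_n).
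$$

The denominators have modulus at least $\frac12|\sin2k_0|$. Hence $\tilde\xi_n-\xi_n=O(\eta)$ and

$$
\tilde\xi_{n+1}=\tilde\xi_n+\delta\,\Xi_0(\tilde\xi_n)+O(\delta\eta).
$$

The circle $\mathcal S$ consists of rest points of (4.5). Gronwall's inequality now gives, on a fixed neighborhood of $\mathcal S$,

$$
T:=F^M=e^{iMk}\Phi+O(\eta), \tag{4.6}
$$

where $\Phi$ is the time-one map of (4.5).

The same argument works for complex $\sigma$, with $z,\bar z,w,\bar w$ treated as independent complex variables, because $e^{\pm ikn}$ stays bounded for $0\le n\le M$. By Cauchy's estimates, (4.6) holds in every $C^j$ norm, jointly in $(z,w,\sigma)$, on a smaller neighborhood and for $|\sigma_i|\le9$.

### C. The invariant annulus

Write $z=re^{i\theta}$, $I=-\mathrm{Re}(\bar wz)$ and $P=-\mathrm{Im}(\bar wz)/r$. Then $-\mathrm{Im}(\bar w\,dz)=I\,d\theta+P\,dr$, and (4.5) reads

$$
\dot\theta=\frac{I}{2r^2},\qquad\dot I=0,\qquad\dot r=\frac P2,\qquad\dot P=\frac{I^2}{2r^3}+\frac{r(r^2-1)}2.
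$$

This flow has an invariant annulus, parametrized by $\theta$ and a small phase velocity $\nu=\dot\theta$:

$$
P=0,\qquad r^2=1-4\nu^2,\qquad I=h_0'(\nu),\qquad h_0(\nu)=\nu^2-2\nu^4. \tag{4.7}
$$

The transverse motion is hyperbolic, with exponents $\pm1/\sqrt2$ at $I=0$.

We use the persistence theorem for normally hyperbolic manifolds [15]. Suppose a smooth diffeomorphism has a compact invariant manifold without boundary, whose tangent vectors grow at most polynomially in both time directions. Suppose that complementary invariant directions are exponentially contracted or expanded. Then, for every $C^j$-close map, the orbits that remain in a fixed neighborhood form a $C^j$ manifold. This manifold tends in $C^j$ to the original one as the perturbation tends to zero.

To apply it, regard $\sigma$ as a conserved coordinate. Cut off the remainder in (4.6) outside $|I|\le I_0$, $|\sigma_i|\le7$, where $I_0$ is a small constant. Further out, make the dependence of the leading term on its conserved quantities $I,\sigma$ periodic. The annuli (4.7) then become part of a normally hyperbolic four-torus. The leading term depends on the base point only through $Mk_0$ modulo $2\pi$, so the conclusion is uniform by compactness.

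For $|\sigma_i|\le7$ we thus obtain a locally $T$-invariant graph $\mathcal N$ over $(\theta,I)$. It is $o(1)$-close to (4.7) in any fixed $C^j$ norm, jointly with $\sigma$. By (4.4), **all ground states lie on $\mathcal N$**.

On $\mathcal N$ we have $\lambda=a\,d\theta+b\,dI$ with $a=I+o(1)$ and $b=o(1)$. Put $\Pi=\int_0^Ib\,dI$ and $J=a-\partial_\theta\Pi$. Then $\lambda=J\,d\theta+d\Pi$ and $J=I+o(1)$. In the coordinates $(\theta,J)$ the map $T$ is

$$
\theta'=\theta+Mk+\nu(J)+o(1),\qquad J'=J+o(1), \tag{4.8}
$$

where $\nu(\cdot)$ is the inverse function of $h_0'$. By (4.3),

$$
J'd\theta'-J\,d\theta=dh,\qquad h=\delta\sum_{n=0}^{M-1}\ell_n-\Pi\circ T+\Pi+\text{const}. \tag{4.9}
$$

Since $\nu'(0)=1/2$, we may use $(\theta,\theta')$ as coordinates. With a suitable $\sigma$-dependent constant in (4.9), we get

$$
h(\theta,\theta')=h_0(\theta'-\theta-Mk)+h_1(\theta,\theta';\sigma),\qquad\|h_1\|_{C^j}=o(1), \tag{4.10}
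$$

on a strip of fixed width around $\theta'-\theta=Mk$. The function $h$ is unchanged when both arguments are shifted by $2\pi$.

Outside a narrower fixed strip we cut off $h_1$ and continue $h_0$ with $1\le h_0''\le2$. Then $h$ is defined everywhere, has bounded second derivatives, and satisfies $\partial_1\partial_2h<0$. So $\sum_ih(\Theta_i,\Theta_{i+1})$ is an unfrustrated chain of Frenkel-Kontorova type for the phases $\Theta_i=\theta_{iM}$.

### D. Ground states of the effective chain

By the Effective Potential Method [16], there are a continuous $2\pi$-periodic function $u$ and a unique number $e_h$ with

$$
u(\theta')+e_h=\min_\theta\,[u(\theta)+h(\theta,\theta')]. \tag{4.11}
$$

The number $e_h$ is the least mean of $h$ over stationary laws of $(\Theta_i\bmod2\pi,\ \Theta_{i+1}-\Theta_i)$, and it is attained. Clearly $|e_h|\le\sup|h_1|$. The solutions of (4.11) are Lipschitz, uniformly in $\sigma$.

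Call a pair *tight* for $u$ if it attains the minimum in (4.11). Call a doubly infinite sequence tight if all its consecutive pairs are. A stationary law is minimizing exactly when it is carried by tight sequences, whichever solution $u$ is used. We need three facts, of which the last two are standard in Aubry-Mather theory [7,8].

*(i) Tight pairs satisfy $\theta'-\theta-Mk=o(1)$.* Any two phases can be joined modulo $2\pi$ by $m$ equal steps that differ from $Mk$ by at most $\pi/m$. Hence $\max u-\min u\le\pi^2/m+2m\sup|h_1|$ for every $m$, and the oscillation of $u$ is $o(1)$. On a tight pair $h_0$ is then $o(1)$ too.

*(ii) Tight sequences are orbits of $T$ and lie on a Lipschitz graph $J(\theta)$.* For a tight sequence and every $\theta$,

$$
u(\Theta_1)-h(\theta,\Theta_1)+e_h\le u(\theta)\le u(\Theta_{-1})+h(\Theta_{-1},\theta)-e_h,
$$

with equalities at $\theta=\Theta_0$. So $u'(\Theta_0)$ exists and equals

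$$
J_0=\partial_2h(\Theta_{-1},\Theta_0)=-\partial_1h(\Theta_0,\Theta_1).
$$

By (i) and (4.9) the sequence is an orbit of the unmodified map on $\mathcal N$. Moreover,

$$
|u(\theta)-u(\Theta_0)-J_0(\theta-\Theta_0)|\le K(\theta-\Theta_0)^2.
$$

Combining this inequality for two tight sequences gives $|J_0-\tilde J_0|\le2K|\Theta_0-\tilde\Theta_0|$.

*(iii) Distinct tight sequences are strictly ordered.* Suppose two tight pairs had $\theta<\tilde\theta$ and $\theta'>\tilde\theta'$. Since $\partial_1\partial_2h<0$, exchanging their end points would lower the total energy, contradicting (4.11). By (ii), tight sequences that meet at one index coincide.

We now identify the two minimization problems. A ground-state measure of (2.1) lives on $\mathcal N$, at $J=o(1)$. By (4.9) it gives a stationary law with $\langle h\rangle=M\delta e+\text{const}$.

Conversely, by (ii) a minimizing law for $h$ gives a compactly supported $T$-invariant measure. Averaging its images under $F^0,\dots,F^{M-1}$ gives a translation-invariant measure of the original chain with $M\delta\langle\ell_0\rangle+\text{const}=e_h$. Hence $e_h=M\delta e+\text{const}$, and each construction takes minimizers to minimizers.

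Let $\mathcal G\subset\mathcal N$ be the set of ground states. It is closed, since countable convex combinations of ground-state measures are ground-state measures. We have shown that $\mathcal G$ is the union of the supports of the minimizing laws for $h$.

### E. Proof of part (a)

By (ii), $\mathcal G$ is a Lipschitz graph over a closed set of phases, with a uniform Lipschitz constant. On it, $F$ acts by

$$
\theta_1=\theta_0+k+\arg\Big(1-\frac{i\delta p_1}{e^{ik}z_0}\Big). \tag{4.12}
$$

As a function of $\theta_0$ the last term has Lipschitz constant $O(\delta)$, so the map is increasing. Linear interpolation across the gaps defines $f$, and likewise $r$.

Let $q$ be the rotation number of $f$. Poincaré's theory of circle homeomorphisms [17] gives the bound in (3.1). It also shows that for $q/2\pi=m/N$ all invariant measures are carried by orbits of period $N$. For irrational $q/2\pi$ it gives a unique invariant measure and no periodic orbit.

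For every ground-state measure, $q=\langle\theta_1-\theta_0\rangle$. Equations (4.4) and (4.12) then give $q-k=O(\delta\eta)$. When the parameters converge, the supports of the ground-state measures stay bounded, and every weak limit is a ground-state measure at the limit point. Hence $q$ is continuous. This proves (a).

## V. THE PHASE DIAGRAM

Let $\Omega(\sigma)=Mq$. This is the mean increment of every minimizing law for $h$. It is continuous and equals $Mk_0+\sigma_1+o(1)$.

### A. Incommensurate phases

We may assume $j\ge6$. In this subsection $o(1)$ may depend on $j$ and $\gamma$. Define

$$
\mathcal D=\{\Omega:\ |n\Omega-2\pi m|\ge\gamma n^{-3/2}\ \text{for all integers } m \text{ and } n\ge1\}.
$$

Its complement has measure at most $2\zeta(3/2)\gamma<6\gamma$ in each interval of length $2\pi$.

We use Moser's twist theorem [18]. Consider an exact area-preserving map that is close, in a sufficiently high $C^{j'}$ norm, to $(\theta,J)\mapsto(\theta+\alpha+\nu(J),J)$, where $\nu'>0$. Let $\Omega\in\mathcal D$, with $\Omega-\alpha$ in a fixed compact subset of the interior of the range of $\nu$. Then there is an invariant curve on which the map is conjugate to rotation by $\Omega$. The curve and the conjugacy tend in $C^j$ to the unperturbed ones as the perturbation vanishes, uniformly in $\Omega$ and $\alpha$.

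Suppose $\Omega=\Omega(\sigma)\in\mathcal D$. Applied to (4.8), the theorem gives an invariant curve $J=\bar J+v'(\theta)=o(1)$, with $\bar J$ constant and $v$ periodic. It has a parametrization $\theta=Y(\varphi)=\varphi+o(1)$ in which $T$ acts as $\varphi\mapsto\varphi+\Omega$.

**The curve is the set of ground states.** Let $\theta'=\psi(\theta)$ be the motion on the curve, and put

$$
\hat h(\theta,\theta')=h(\theta,\theta')-v(\theta')+v(\theta)-\bar J(\theta'-\theta).
$$

Both partial derivatives of $\hat h$ vanish on the graph of $\psi$, so $\hat h$ is constant there. Furthermore,

$$
\partial_2\hat h(\theta,\theta')=\partial_2h(\theta,\theta')-\partial_2h(\psi^{-1}\theta',\theta')
$$

has the sign of $\theta'-\psi(\theta)$. Thus $\hat h$ attains its minimum exactly on that graph.

A minimizing law has the same mean increment $\Omega$ as the invariant measure of the curve. It therefore also minimizes $\langle\hat h\rangle$, and is carried by the curve. The rotation is irrational, so $\mathcal G$ is the whole curve. By (ii), $J=u'$ everywhere on it, whence $\bar J=0$.

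The map $F$ preserves $\mathcal G$ and commutes with an irrational rotation of $\varphi$. So it is itself a rotation, through the angle $q$. This gives (3.2), where $X(\varphi)$ is $\mathrm{Re}\,z$ on the curve, and $X=\cos+o(1)$ in $C^j$.

**Such parameters are abundant.** Change $\sigma_1$ by $t$, with $|t|\le\eta$, keeping $Y$, $v$ and $\Omega$ fixed. Write $\varphi'=\varphi+\Omega+d$ and

$$
H(\varphi,d,t)=h\big(Y(\varphi),Y(\varphi');\sigma_1+t\big)-v(Y(\varphi'))+v(Y(\varphi)).
$$

By (4.10), $H=h_0(d-t)+o(1)$ in $C^5$. We also know that $H(\varphi,0,0)$ is constant and that $\partial_dH(\varphi,0,0)=0$. For $d=o(1)$, Taylor's formula gives

$$
H=\text{const}+t\,a(\varphi)+(d-t)^2+o(1)(d^2+t^2),\qquad\|a\|_{C^4}=o(1).
$$

Since $\Omega\in\mathcal D$, Fourier series solve $a(\varphi)-\bar a=\chi(\varphi+\Omega)-\chi(\varphi)$ with $\|\chi\|_{C^1}=o(1)$, where $\bar a$ is the average of $a$. Then

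$$
ta(\varphi)=t\bar a+t[\chi(\varphi')-\chi(\varphi)]+o(1)|td|.
$$

Every stationary law with $d=o(1)$ therefore has

$$
\langle h\rangle=\text{const}+t\bar a+\langle(d-t)^2\rangle+o(1)\langle d^2+t^2\rangle. \tag{5.1}
$$

By (i) this applies to a minimizing law at $\sigma_1+t$. Comparison with the uniform rotation $d\equiv t$ gives $\langle(d-t)^2\rangle=o(1)t^2$. Since $\langle d\rangle=\Omega(\sigma_1+t)-\Omega(\sigma_1)$, we obtain

$$
|\Omega(\sigma_1+t)-\Omega(\sigma_1)|\le(1+o(1))|t|\qquad\text{if }\Omega(\sigma_1)\in\mathcal D,\ |t|\le\eta. \tag{5.2}
$$

Let $\mathcal Z$ be the closed set of $\sigma_1\in[0,2\pi]$ with $\Omega(\sigma_1)\in\mathcal D$. By continuity, $\Omega(\mathcal Z)$ has measure at least $2\pi-6\gamma-o(1)$. Applying (5.2) on intervals of length at most $\eta$ shows that this measure is at most $(1+o(1))|\mathcal Z|$. Hence $|\mathcal Z|\ge2\pi(1-\gamma)$ for small $\eta$, which proves (b).

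The estimate holds for each $\sigma_2$. The states (3.2) therefore occupy positive area in every neighborhood of every point of the parabola, including the Lifshitz points.

### B. Commensurate phases

We adapt the lock-in criterion of Ref. [9] to the present parameters, which do not enter as a chemical potential.

*If $q=Q=2\pi m/N$ and $\mathcal G$ is finite at a point of $\mathcal R$, then this point is not a limit both of points with $q>Q$ and of points with $q<Q$.*

Suppose it were, and take it as the base point. Along the two sequences of parameters, normalized solutions of (4.11) have subsequential limits $u_+$ and $u_-$. Both solve (4.11) at the base point. On tight sequences define

$$
\tau\Theta_0=\Theta_N-2\pi Mm.
$$

By (ii) and (iii), $\tau$ is continuous and increasing for any given $u$. At the base point its fixed points are exactly the phases of ground states, since a periodic tight sequence carries a minimizing law.

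Let $a<b$ be adjacent fixed points, with midpoint $t$. At a parameter with $q>Q$, the $\tau$-orbit of a ground state runs from $-\infty$ to $+\infty$. It therefore contains a point with $\Theta_0\le t<\tau\Theta_0$. In the limit we obtain a $u_+$-tight sequence with $\Theta_0\le t\le\tau\Theta_0$.

By (iii), $\Theta_0$ lies in $(a,b)$, where there is no fixed point. So $\tau^n\Theta_0$ increases from $a$ to $b$ as $n$ runs over the integers. In the same way, each gap contains a $u_-$-tight sequence that runs from $b$ to $a$.

By (4.11), the difference $u_+-u_-$ is nondecreasing along $u_+$-tight sequences. Its value at $b$ is thus at least its value at $a$. Adding these inequalities over the finitely many gaps of one period shows that all of them are equalities. Hence $u_+-u_-$ is constant along the advancing sequence, and that sequence is also $u_-$-tight. It crosses the retreating sequence, contradicting (iii). This proves the criterion.

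Now take a path in $\mathcal R$ along which $q$ crosses $Q$, and assume that $\mathcal G$ is finite wherever $q=Q$ on it. The closures of $\{q<Q\}$ and $\{q>Q\}$ meet the path in disjoint nonempty closed sets. Being connected, the path has a point outside both, and this is an interior point of $\{q=Q\}$.

Appendix B proves the required finiteness throughout $\mathcal R$ under the extra condition in (c). For all $E>-1/16$ it proves finiteness near the point $k=Q$, $\varepsilon=0$. Every neighborhood of that point contains a path at fixed small $\varepsilon$ on which $q$ crosses $Q$, because $q=k+O(\delta\eta)$. This proves (c).

## VI. BEHAVIOR OF THE MODULATION WAVE VECTOR

In this section $k\ne\pi/3,\pi/2,2\pi/3$ is fixed, and constants may depend on it. Thus $\delta$ and $\eta$ are of order $\varepsilon$. Consider translation-invariant measures with $|r_0-1|\le\frac12$, $|p_1|\le1$ and $\langle g_0\rangle=O(\varepsilon^2)$. By (4.4) these include the ground-state measures.

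Write $e^{ik}z_0=re^{i\vartheta}$ and $p=p_1$. The function $S$ of Eq. (A1) is an even quartic polynomial on $|z|\le2$, and satisfies

$$
U(y_0,y_1)=\bar U(r)+S(re^{i\vartheta})-S(z_0).
$$

Translation invariance and (4.1) give $\langle S(z_0)\rangle=\langle S(re^{i\vartheta}-i\delta p)\rangle$. Expanding, we find

$$
\langle\ell_0\rangle+\tfrac18=\big\langle\tfrac12p^2+\delta p\,b(\vartheta)+\tfrac18(r^2-1)^2\big\rangle+O(\varepsilon^3). \tag{6.1}
$$

Here $b$ is $\partial S/\partial\,\mathrm{Im}\,z$ on the unit circle. It contains only first and third harmonics and does not depend on $\varepsilon$.

The identity $\langle|z_1|^2-|z_0|^2\rangle=0$ reads $2\langle pr\sin\vartheta\rangle=\delta\langle p^2\rangle$. Hence $\langle p\sin\vartheta\rangle=O(\varepsilon^2)$. We may therefore drop the $\sin\vartheta$ term of $b$ in (6.1), and write

$$
b=b_1\cos\vartheta+\mathrm{Re}(b_3e^{3i\vartheta}).
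$$

By (4.12), the phase advances per site by

$$
k-\delta p\cos\vartheta+O(\delta g_0). \tag{6.2}
$$

For $l=2,4,6$ we have $e^{ilk}\neq1$, so translation invariance implies $\langle e^{il\vartheta}\rangle=O(\varepsilon^2)$. Thus $\langle b^2\rangle$ is within $O(\varepsilon^2)$ of the uniform average $\overline{b^2}$. Completing the square gives

$$
\langle\ell_0\rangle=-\tfrac18-\tfrac12\delta^2\,\overline{b^2}+\big\langle\tfrac12(p+\delta b)^2+\tfrac18(r^2-1)^2\big\rangle+O(\varepsilon^3). \tag{6.3}
$$

Take the trial states $y_n=\cos\varphi_n+\mathrm{Re}(te^{3i\varphi_n})$, where $\varphi_n=\varphi+nq'$, the phase $\varphi$ is uniformly distributed, and $q'-k$ and $t$ are $O(\varepsilon^2)$. They have $r=1+O(\varepsilon^2)$, $\vartheta=\varphi_1+O(\varepsilon^2)$ and

$$
p=\frac2\varepsilon\big[(\cos q'-c)\cos\varphi_1+(\cos3q'-c)\,\mathrm{Re}(te^{3i\varphi_1})\big].
$$

Since $\cos3k-c=-4cs^2\ne0$, we can choose $q'$ and $t$ so that $p+\delta b=O(\varepsilon^3)$. By (6.3), a ground-state measure must then have $\langle(p+\delta b)^2\rangle=O(\varepsilon^3)$. Averaging (6.2) gives

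$$
q-k=\delta^2\langle b\cos\vartheta\rangle+O(\varepsilon^{5/2})=\tfrac12\delta^2b_1+O(\varepsilon^{5/2}). \tag{6.4}
$$

To find $b_1$, use the trial state with $t=0$ and $\cos q'=c+\varepsilon^2$. The left side of (6.1) is exactly

$$
\varepsilon^2+\frac{\beta(c+\varepsilon^2)-\beta(c)}{8\beta(c)},
$$

and the right side is $\varepsilon^2+\delta\varepsilon b_1+O(\varepsilon^3)$. Hence $b_1=s\beta'(c)/[8\beta(c)]$. Since $\beta'(c)=-8E(3-2c)$, Eq. (6.4) becomes (3.3). This proves (d).

For $E>0$ the wavelength just below the boundary thus exceeds that of the soft mode, and for $E<0$ it is shorter. This confirms the trend found numerically in Ref. [3]. For $E\ne0$ the continuous function $q(A)$ is not constant near $A_c$. Incommensurate ground states therefore occur arbitrarily close to the boundary on each of these lines of fixed $C$, including the line $C=1$, $E=1$ used as an example there.

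## VII. COMPARISON WITH THE CONTINUUM THEORY

For small $k$, the leading term of (3.3) becomes

$$
q-k\simeq-\frac{E(A_c-A)}{6k}.
$$

This agrees with the single-harmonic result for the Landau free energy of Ishibashi and Shiba [19], as quoted in Ref. [3]. A sinusoidal trial state on the lattice also gives the coefficient in (3.3). The new content of (3.3) is that it holds for the true ground state, with a bound on the error.

At a distance $\Delta=4-|C|$ from a Lifshitz point, the region $\mathcal R$ has depth $A_c-A$ proportional to $\Delta^2$. The incommensurate wedge of Landau theory has the same scaling.

The two descriptions differ in their fine structure. For a large class of second-order continuum functionals the least mean energy is attained by a periodic function [20], and there is no lattice to which its period could lock. On the lattice, part (b) shows that for most parameters near the boundary no periodic configuration attains the minimum. Part (c) shows that the quartic energy (2.1) generates lock-in at every order by itself.

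## VIII. CONCLUSIONS AND OUTLOOK

The rigorous phase diagram of the extended DIFFOUR model has been carried across the paraelectric boundary into the modulated region. There the ground states coincide with those of an unfrustrated chain for the phase. They are ordered, mostly smooth and incommensurate, and interrupted by commensurate phases. Every statement of the theorem applies to the original model, $E=0$.

The threshold $\eta_*$ is not computed, and we have not shown that $q$ is monotone in $C$. The region $\mathcal R$ omits a wedge around $C=0$, where the period-four term enters at leading order, and it does not reach the transition to the ferroelectric phase. For a countable set of values $E\ge1/8$, which includes $E=1$, we have not excluded that a commensurate phase narrows to zero width away from the boundary. It would also be interesting to know how far the ordering (3.1) persists toward the order-disorder limit.

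## APPENDIX A: BOUNDS FOR ALL GROUND STATES

Here we prove (4.4).

**1. Segments of ground states are cheapest paths.** We use a device of Mañé [21]. A *path* is a finite sequence $z_a,\dots,z_b$ obeying (4.1) with arbitrary real $p_n$. Its *cost* is $\sum_{n=a}^{b-1}(\ell_n-e)$. A closed path defines a periodic configuration, so its cost is nonnegative. Any two points are joined by a two-step path, whose cost is a quartic polynomial in the end points.

Let $R(z)$ be the infimum of the costs of paths from $0$ to $z$ with at least two steps. It is upper semicontinuous. The preceding remarks give $|R(z)|\le K'(1+|z|^4)$, where $K'$ may depend on all parameters.

Every path from $z$ to $z'$ costs at least $R(z')-R(z)$. In a ground-state measure, the nonnegative quantity $\ell_0-e-R(z_1)+R(z_0)$ has mean zero, so it vanishes almost surely. Hence almost surely every segment is a cheapest path between its end points, among paths of *all* lengths. In particular, the equilibrium equations hold on the support of the measure.

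**2. Removal of the oscillating energy.** Regard $U$ and $W$ as functions of $z=re^{i\theta}$. Let $\tilde U\le U$ be obtained by multiplying $W$ by $\min(1,4/r^2)$. Then

$$
\tilde U=\sum_{l=0,\pm2,\pm4}U_l(r)e^{il\theta}.
$$

Here $U_0=\bar U$ for $r\le2$, and $U_0=r^2/4$ for $r\ge2$. Thus $U_0+\frac18\ge\frac18(r-1)^2$ everywhere. Define

$$
S(z)=\sum_{l\ne0}\frac{U_l(r)e^{il\theta}}{e^{ilk}-1}. \tag{A1}
$$

Then $S(e^{ik}z)-S(z)=\tilde U(z)-U_0(r)$. The function $S$ is locally Lipschitz, with $\delta|\nabla S|\le K\eta|z|$.

Put $\hat\ell_n=\ell_n+\frac18+S(z_n)-S(z_{n+1})$, so that

$$
\hat\ell_n=\tfrac12p_{n+1}^2+(U-\tilde U)(z_n)+U_0(r_n)+\tfrac18+\big[S(e^{ik}z_n)-S(z_{n+1})\big].
$$

By (4.1), the bracket has modulus at most $K\eta|p_{n+1}|(r_n+\delta|p_{n+1}|)$. For small $\eta$ this is at most $g_n/16+K_0\eta^2$, with a fixed constant $K_0$. Hence

$$
\hat\ell_n\ge\frac{g_n}{16}-K_0\eta^2,\qquad\text{and}\qquad\hat\ell_n\le K(g_n+\eta^2)\ \text{ if }r_n\le2. \tag{A2}
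$$

The trial state $y_n=\cos(\varphi+nk)$ shows that $\hat e:=e+\frac18\le0$. Averaging (A2) in a ground-state measure gives

$$
-K_0\eta^2\le\hat e\le0,\qquad\langle g_0\rangle\le16K_0\eta^2. \tag{A3}
$$

This is the first bound in (4.4).

**3. Cheap connections.** Let $M=\lceil1/\delta\rceil$ and $\psi_n=e^{-ikn}z_n$. Take $p_n=\mathrm{Re}(\omega e^{ikn})$ with a complex constant $\omega$. During $m\le M$ steps, $\psi$ changes by

$$
-\frac{i\delta}2\Big[m\omega+\bar\omega\sum_ne^{-2ikn}\Big],\qquad\text{where}\quad\delta\Big|\sum_ne^{-2ikn}\Big|\le\frac\delta s\le2\eta.
$$

For $m=M$ this real-linear function of $\omega$ has a uniformly bounded inverse. So any displacement of size $O(\eta)$ can be produced in $M$ steps, with $p_n$ and all intermediate displacements $O(\eta)$.

Using $\lceil1/\eta\rceil$ such blocks, we can join any two points within $O(\eta)$ of the unit circle by a path on which $g_n=O(\eta^2)$. By (A2) and (A3), this path has

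$$
\delta\sum_n(\hat\ell_n-\hat e)\le K\eta. \tag{A4}
$$

**4. Pointwise bounds.** It suffices to treat ergodic ground-state measures. Call a site *quiet* if $g_n\le32K_0\eta^2$. By (A3), quiet sites almost surely occur infinitely often in both directions. By (A2), $\hat\ell_n-\hat e\ge g_n/32$ at sites that are not quiet, and $\hat\ell_n-\hat e\ge g_n/32-K_0\eta^2$ at quiet sites.

Given $n_0$, let $a$ be the last quiet site with $a\le n_0$, and $b$ the first with $b\ge n_0+M$. The interval $[a,b)$ contains at most $M$ quiet sites. The sum $\sum(\hat\ell_n-\hat e)$ differs from the cost only by end-point terms. By step 1, the segment from $a$ to $b$ therefore also satisfies (A4). It follows that

$$
\delta\sum_{n=a}^{b-1}g_n\le K\eta. \tag{A5}
$$

From $|r_{n+1}-r_n|\le\delta|p_{n+1}|$ we get $(r_{n+1}-1)^2-(r_n-1)^2\le2\delta g_n$. Summation from $a$ gives $(r_{n_0}-1)^2\le K\eta$, the second bound in (4.4).

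The $G_n$ are now bounded, so (4.2) gives $w_{n_0+l}=e^{ikl}w_{n_0}+O(\delta l)$. Take $m=\lceil\eta^{1/3}/\delta\rceil\le M$. Then $ms\ge\frac12\eta^{-2/3}$, and for small $\eta$

$$
\frac14|w_{n_0}|^2\le\frac1m\sum_{l=1}^m\big[\mathrm{Re}(e^{ikl}w_{n_0})\big]^2\le\frac2m\sum_{l=1}^mp_{n_0+l}^2+K(\delta m)^2\le K\eta^{2/3}.
$$

The last step uses (A5). This is the third bound. The pointwise bounds are closed conditions that hold almost surely, so they hold on the whole support.

## APPENDIX B: FINITENESS OF PERIODIC EQUILIBRIA

We regard (2.2) with period $N$ as a system of equations on $\mathbb C^N$. We use the fact that a compact analytic subset of an open set in $\mathbb C^N$ is finite.

**1. Arbitrary $A$ and $C$.** Suppose the cubic parts of the $N$ equations have no common zero other than $x=0$. Then the solution set is bounded, and hence finite.

At a site where $|x_n|$ is largest, the cubic part has modulus at least $(1+4E-12|E|)|x_n|^3$. The hypothesis therefore holds for $-1/16<E<1/8$.

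In general it fails only if the resultant of the cubic parts vanishes [22]. The resultant is a polynomial in $E$ with integer coefficients. Its constant term is 1, the resultant of $x_1^3,\dots,x_N^3$. At any root, $1/E$ is thus an algebraic integer. This gives finiteness under the extra condition in (c).

**2. Near the boundary, for all $E>-1/16$.** The essential fact is that the quartic vertex is positive. The symmetric trilinear form of the cubic part of (2.2) maps three plane waves $e^{iq_1n},e^{iq_2n},e^{iq_3n}$ to $\Gamma e^{i(q_1+q_2+q_3)n}$, where

$$
\Gamma=1+E\Big[4-2\sum_i\cos q_i+\frac43\sum_{i<l}\cos(q_i+q_l)-2\cos(q_1+q_2+q_3)\Big].
$$

With $t_1=\cos\frac12(q_2+q_3)$, and cyclically for $t_2,t_3$, this becomes

$$
\Gamma=1+8E\Big[\frac{t_1^2+t_2^2+t_3^2}3-t_1t_2t_3\Big]\ge\min(1,1+16E)>0. \tag{B1}
$$

Indeed, the bracket is at most 2. It is nonnegative by the inequality of arithmetic and geometric means, since $|t_1t_2t_3|\le1$.

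Set $\varepsilon=0$ and $k=Q=2\pi m/N$, in lowest terms. Let $N'$ be the least common multiple of $N$ and 2. Since $Q\ne0,\pi/2,\pi$, we have $N'\ge6$. We show that $x=0$ is an isolated complex solution.

Write $x_n=ae^{iQn}+be^{-iQn}+x_n^\perp$, with independent complex $a,b$. The operator $L^2$ has eigenvalues $\Lambda(q')=4(\cos q'-\cos Q)^2$, which are positive on the modes of $x^\perp$. The implicit function theorem determines $x^\perp(a,b)$. Small solutions then correspond to critical points of a holomorphic reduced energy per particle $\mathcal V(a,b)$.

Translation, reflection and the symmetry $x\to-x$ imply

$$
\mathcal V=\Psi(ab,\ a^{N'}+b^{N'}),\qquad\Psi(u,v)=\tfrac12\beta(\cos Q)\,u^2+\kappa v+O(|u|^3+|uv|+|v|^2).
$$

To show that the lock-in coefficient $\kappa$ is nonzero, put $b=0$. By the same symmetries,

$$
x_n=\sum_{l\ \mathrm{odd},\ l\ge1}\alpha_l\,a^le^{ilQn},\qquad\alpha_1=1.
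$$

Define

$$
\Sigma_l=\sum_{l_1+l_2+l_3=l}\Gamma(l_1Q,l_2Q,l_3Q)\,\alpha_{l_1}\alpha_{l_2}\alpha_{l_3}.
$$

For odd $l$ with $3\le l\le N'-3$ we have $lQ\not\equiv\pm Q$ modulo $2\pi$, and therefore $\Lambda(lQ)\alpha_l=-\Sigma_l$. By (B1) and induction, every term of $\Sigma_l$ has the sign $(-1)^{(l-3)/2}$, and $\alpha_l$ is nonzero with sign $(-1)^{(l-1)/2}$. The terms of $\Sigma_{N'-1}$ thus also share one sign.

Now $\partial_a\mathcal V$ is the coefficient of $e^{-iQn}$ in (2.2). Comparing terms of order $a^{N'-1}$ gives

$$
N'\kappa=\Sigma_{N'-1}\ne0. \tag{B2}
$$

At a critical point,

$$
0=a\,\partial_a\mathcal V-b\,\partial_b\mathcal V=N'(a^{N'}-b^{N'})\,\partial_v\Psi.
$$

Near the origin $\partial_v\Psi\neq0$, so $|a|=|b|$. Then $\partial_a\mathcal V=\beta(\cos Q)\,ab^2+O(|a|^5)$, which vanishes only for $a=b=0$. The origin is therefore isolated.

Consequently there is a small sphere in $\mathbb C^N$ on which (2.2) has no solution, and this remains true for nearby $(A,C)$. The solutions inside the sphere form a compact analytic set, so they are finite in number. By (4.4), ground states have $|x_n|\le K\varepsilon$, so for small $\varepsilon$ those of period $N$ lie inside the sphere. This is the finiteness used in Section V B.
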